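\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LY}{\mathcal{Y}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LW}{\mathcal{W}}
\newcommand{\Sol}{\mathsf{S}}
\newcommand{\Mob}{\mathsf{M}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\Bal}{\mathsf{B}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bs}{\boldsymbol}

\title{A short proof of the classification of chordal BPZ solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

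\begin{document}
\maketitle

\begin{abstract}
Chen, Huang and Wu recently classified the solutions of the chordal
Belavin--Polyakov--Zamolodchikov (BPZ) equations of multiple SLE according to the three
conformal Ward identities. We give a short, self-contained proof of their classification.
Every BPZ solution is, up to a fixed factor, one coordinate of a solution of a
Knizhnik--Zamolodchikov system. Translations and dilations are evident symmetries of that
system, and this settles the first two Ward identities with no change of coordinates.

For the third Ward identity we compute no matrix and use no result on SLE. With $2N$ points,
the M\"obius covariant solutions form a space of at least Catalan dimension, by a gap in the
dilation spectrum and continuity in $\kappa$. The dimension is at most Catalan because one
point can be sent to infinity. This covers $\kappa\in(0,8)$ and $\kappa=8$ together, and
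extends to $\kappa\in(0,12)$.
\end{abstract}

\section{Introduction}

Several Schramm--Loewner evolutions (SLE) can be grown consistently in one domain when their
drifts derive from a common partition function solving the BPZ
equations~\cite{BBK05,Dub07}. To classify such systems of curves, one needs the solutions of
these equations with prescribed behavior under M\"obius maps.

For $2N$ points and $\kappa\in(0,8)$, Flores and Kleban~\cite{FK15} showed that the M\"obius
covariant solutions obeying a power-law bound form a space of Catalan dimension. Liu, Peltola
and Wu~\cite{LPW25} found the same number of independent solutions at $\kappa=8$. Huang and
Wu~\cite[Appendix~B]{HW26} proved that the full solution space in $n$ variables has dimension
$2^n$. Chen, Huang and Wu~\cite{CHW26} then determined the subspaces cut out by each Ward
identity in turn, with no growth condition.

In this article, we give a simpler proof of the classification in~\cite{CHW26}, that is, of
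Theorems~1.1, 1.2, 1.3, 1.5 and Corollary~1.4 there. We restate these results below under the
same numbers. We do not revisit the constructions of particular solutions in that paper
(Coulomb gas integrals, level lines, multiple SLE), and we do not need them.

\paragraph*{Chordal BPZ system.}
Let $n\ge1$, $\kappa>0$ and $\lambda\in\R$. Write $\bb=(6-\kappa)/(2\kappa)$ and
$x_{ij}=x_i-x_j$. On the chamber $\LX_n=\{\bs x\in\R^n:x_1<\dots<x_n\}$, let
$\Sol_n^{(\lambda)}$ be the space of real $C^2$ solutions $\LZ$ of
\begin{equation}\label{eq:BPZ}
\LD_j\LZ=\frac{\lambda}{\kappa}\LZ\quad(1\le j\le n),\qquad\text{where }
\LD_j=\frac{\kappa}{2}\partial_j^2+\sum_{\ell\ne j}
\Big(\frac{2}{x_{\ell j}}\partial_\ell-\frac{2\bb}{x_{\ell j}^2}\Big).
\end{equation}
The three Ward identities involve the operators
\[
\LT=\sum_j\partial_j,\qquad \LE=\sum_jx_j\partial_j,\qquad
\LW=\sum_j\big(x_j^2\partial_j+2\bb x_j\big).
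\]

\subsection{First Ward identity}

For $\nu\in\R$, set
$\Sol_n^{(\lambda;\nu)}=\{\LZ\in\Sol_n^{(\lambda)}:\kappa\LT\LZ=\nu\LZ\}$.

\begin{theorem}\label{thm:first}
For all $\kappa>0$ and $\lambda\in\R$, the space $\Sol_n^{(\lambda)}$ has dimension $2^n$.
\begin{itemize}
\item If $\lambda>0$, it is the direct sum of the spaces $\Sol_n^{(\lambda;\nu_r)}$, where
$\nu_r=(n-2r)\sqrt{2\lambda}$ and $0\le r\le n$. These have dimensions $\binom nr$, and
$\Sol_n^{(\lambda;\nu)}=\{0\}$ for all other $\nu$.
\item If $\lambda<0$, then $\Sol_n^{(\lambda;\nu)}=\{0\}$ unless $n$ is even and $\nu=0$, in
which case the dimension is $\binom{n}{n/2}$. Moreover, each $\LZ\in\Sol_n^{(\lambda)}$
vanishes somewhere in $\LX_n$.
\end{itemize}
\end{theorem}

\subsection{Degenerate case}

For $\lambda=0$, set $\Sol_n^{\langle q\rangle}=\{\LZ\in\Sol_n^{(0)}:\LT^q\LZ=0\}$. Let
$\Par_n=\{n-2m:0\le m\le n/2\}$, with $m$ an integer, and put
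\[
\Bal_{n,n-2m}=\binom nm-\binom n{m-1},\qquad\text{where }\binom{n}{-1}=0.
\]

\begin{theorem}\label{thm:degenerate}
For all $\kappa>0$ and $1\le q\le n+1$,
\[
\dim\Sol_n^{\langle q\rangle}=\sum_{p\in\Par_n}\min(q,p+1)\,\Bal_{n,p}.
\]
This equals $\binom{n}{\lfloor n/2\rfloor}$ for $q=1$ and $2^n$ for $q=n+1$. In particular,
$\Sol_n^{(0;\nu)}=\{0\}$ for $\nu\ne0$.
\end{theorem}

\subsection{Second Ward identity}

For $\xi\in\R$, set $\Sol_n^{(0;0;\xi)}=\{\LZ\in\Sol_n^{(0;0)}:\kappa\LE\LZ=\xi\LZ\}$. Define
\[
\xi_p=p\big(p+2-\tfrac\kappa2\big)-n\big(3-\tfrac\kappa2\big),\qquad p\in\Par_n.
\]
Since $\xi_p-\xi_{p'}=(p-p')(p+p'+2-\kappa/2)$, these numbers are distinct in each of the
following cases: $\kappa\in(0,8)$; $n$ is odd and $\kappa\in(0,12)$; $\kappa$ is irrational.

\begin{theorem}\label{thm:second}
Suppose that the numbers $\xi_p$, $p\in\Par_n$, are distinct. Then
\[
\Sol_n^{(0;0)}=\bigoplus_{p\in\Par_n}\Sol_n^{(0;0;\xi_p)},\qquad
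\dim\Sol_n^{(0;0;\xi_p)}=\Bal_{n,p},
\]
and $\Sol_n^{(0;0;\xi)}=\{0\}$ for all other $\xi$.
\end{theorem}

We prove Theorems~\ref{thm:first}--\ref{thm:second} in Section~\ref{sec:KZ}. The
Knizhnik--Zamolodchikov (KZ) system used there, the factor $h$, and the triangular form of the
dilation on $\mathfrak{sl}_2$ highest-weight spaces all appear in~\cite{CHW26}. The bound
$\dim\Sol_n^{(\lambda)}\le2^n$ is argued as in~\cite{HW26}.

The difference is the direction of the argument. In~\cite{CHW26}, a BPZ solution is encoded by
its square-free derivatives, which obey a recursively defined first-order system. Each Ward
operator is written as a matrix in these coordinates, and is then carried to the KZ system by an
$\bs x$-dependent triangular matrix, built by a second recursion. We start from the KZ system
and only project it onto one coordinate, in the manner of the Matsuo--Cherednik
map~\cite{Mat92,Che94,FV94,ZZ17}. The Ward operators are then read off from the symmetries of
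that system. The two recursions, the intermediate system and the conjugations are not needed.

\subsection{Third Ward identity}

Let $n=2N$ and $\Cat_N=\frac1{N+1}\binom{2N}{N}$, and note that $\xi_0=-n\kappa\bb$. The space
of M\"obius covariant solutions is
\[
\Mob_n=\{\LZ\in\Sol_n^{(0;0;\xi_0)}:\LW\LZ=0\}.
\]
Following~\cite{FK15}, we say that $\LZ$ obeys a \emph{power-law bound} if there are $C,c>0$
such that $|\LZ(\bs x)|\le C\prod_{i<j}\max(x_{ji},1/x_{ji})^c$ on $\LX_n$.

\begin{corollary}\label{cor:Catalan}
Let $n=2N$ and $\kappa\in(0,8)$. Then $\dim\Sol_n^{(0;0;\xi_0)}=\Cat_N$, and every $\LZ$ in this
space satisfies $\LW\LZ=0$ and a power-law bound.
\end{corollary}

\begin{theorem}\label{thm:UST}
Let $n=2N$ and $\kappa=8$. Then
\[
\dim\Sol_n^{(0;0;\xi_0)}=\frac{3N}{N+2}\Cat_N,\qquad \dim\Mob_n=\Cat_N.
\]
\end{theorem}

We prove these two results in Section~\ref{sec:third}, by a different method
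from~\cite{CHW26}. There, the identity $\LW\LZ=0$ in Corollary~\ref{cor:Catalan} is deduced
from the existence of pure partition functions~\cite{PW19,FLPW24}. The dimension of $\Mob_n$ at
$\kappa=8$ is found by computing the matrix of $\LW$, reducing it to highest-weight components,
and determining the kernel of the resulting polynomial matrix~\cite[Section~2.6]{CHW26}. We
replace both arguments with two applications of Theorem~\ref{thm:second}.
\begin{itemize}
\item The operator $\LW$ shifts the level $\xi_0$ to $\xi_0+\kappa$, which is empty when
$\kappa$ is irrational. Letting $\kappa$ vary gives $\dim\Mob_n\ge\Cat_N$ for every $\kappa>0$.
\item Sending $x_n$ to infinity embeds $\Mob_n$ in a solution space with $n-1$ variables. As
$n-1$ is odd, Theorem~\ref{thm:second} applies to that space for all $\kappa<12$. The collision
$\xi_0=\xi_2$ at $\kappa=8$ therefore plays no role.
\end{itemize}
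Moving a point to infinity is a familiar device in conformal field theory; see for
instance~\cite{KP20}. The commutators of $\LW$ that we use are instances of the Virasoro
relations, and are recorded for $\kappa=8$ in~\cite{CHW26}.

\paragraph*{Standard facts.}
Apart from the basic theory of linear ODEs, we use only the following.
\begin{enumerate}
\item[(F1)] (Frobenius.) If smooth matrices $A_j$ on a convex open subset of $\R^n$ satisfy
$\partial_iA_j-\partial_jA_i=[A_i,A_j]$, then the system $\partial_j\bs v=A_j\bs v$ has exactly
one solution with a given value at a given point.
\item[(F2)] Solutions of a homogeneous linear elliptic equation with real analytic coefficients
are real analytic~\cite[Theorem~8.6.1]{Hor90}.
\item[(F3)] A finite-dimensional $\mathfrak{sl}_2$-module is a direct sum of irreducible ones.
The irreducible module of highest weight $p$ has the weights $p,p-2,\dots,-p$, each once. The
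raising operator acts on it as one nilpotent Jordan block, whose kernel is the line of
weight~$p$~\cite[Sections~6.3 and~7.2]{Hum72}.
\end{enumerate}

\section{The BPZ system and the first two Ward identities}\label{sec:KZ}

Let $V=(\R^2)^{\otimes n}$, with its standard orthonormal basis $(\bs e_S)$. Here
$S\subseteq\{1,\dots,n\}$ lists the factors that carry the second basis vector of $\R^2$. Let
$P_{ij}$ swap the factors $i$ and $j$. Put $\mu=2\lambda/\kappa^2$, and let $L_j$ act on the
$j$-th factor by $\left(\begin{smallmatrix}0&1\\ \mu&0\end{smallmatrix}\right)$. In coordinates,
$(L_j\bs v)_S=v_{S\cup\{j\}}$ if $j\notin S$, and $(L_j\bs v)_S=\mu v_{S\setminus\{j\}}$ if
$j\in S$. The KZ system for $\bs v:\LX_n\to V$ is
\begin{equation}\label{eq:KZ}
\partial_j\bs v=A_j\bs v\quad(1\le j\le n),\qquad\text{where }
A_j=L_j+\frac4\kappa\sum_{\ell\ne j}\frac{P_{j\ell}-I}{x_{j\ell}}.
\end{equation}
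The derivative of a solution in a direction $\bs c\in\R^n$ is thus given by the matrix
\begin{equation}\label{eq:direction}
\sum_jc_jA_j=\sum_jc_jL_j+\frac4\kappa\sum_{i<j}\frac{c_i-c_j}{x_i-x_j}\,(P_{ij}-I).
\end{equation}

\begin{proposition}\label{prop:KZ}
Let $h=\prod_{i<j}x_{ji}^{2/\kappa}$. The map $\bs v\mapsto\LZ_{\bs v}:=h\,v_\varnothing$ is an
isomorphism from the space of solutions of~\eqref{eq:KZ} onto $\Sol_n^{(\lambda)}$. For each
$\bs a\in\LX_n$, the map $\LZ_{\bs v}\mapsto\bs v(\bs a)$ is an isomorphism from
$\Sol_n^{(\lambda)}$ onto $V$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:KZ}}

First, we recall why~\eqref{eq:KZ} is compatible. For $i\ne j$, the matrix
$\partial_iA_j=\frac4\kappa(P_{ij}-I)/x_{ij}^2$ is symmetric in the indices $i,j$. In
$[A_i,A_j]$, the terms containing $L_i$ or $L_j$ add up to a multiple of $[L_i+L_j,P_{ij}]=0$.
Disjoint transpositions commute, so the other terms can be grouped by a third index $m$. Since
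$[P_{ij},P_{jm}]=[P_{im},P_{ij}]=-[P_{im},P_{jm}]$, each group is a multiple of
\[
\frac1{x_{ij}x_{jm}}-\frac1{x_{im}x_{ij}}-\frac1{x_{im}x_{jm}}=0.
\]
By (F1), evaluation at $\bs a$ is an isomorphism from the solutions of~\eqref{eq:KZ} onto $V$.

\medbreak
Second, we check that $\LZ_{\bs v}\in\Sol_n^{(\lambda)}$. Put $s_j=\sum_{\ell\ne j}x_{j\ell}^{-1}$
and $q_j=\sum_{\ell\ne j}x_{j\ell}^{-2}$. Then $\partial_jh=\frac2\kappa s_jh$ and
$\partial_js_j=-q_j$. Pairing the terms $(\ell,m)$ and $(m,\ell)$ gives
\[
\sum_{\ell\ne j}\frac{s_\ell}{x_{\ell j}}
=q_j-\sum_{\substack{\ell<m\\ \ell,m\ne j}}\frac1{x_{j\ell}x_{jm}}=\frac{3q_j-s_j^2}{2}.
\]
Hence $\LD_jh/h=\frac2\kappa s_j^2-q_j+\frac2\kappa(3q_j-s_j^2)-2\bb q_j=0$, and for smooth $F$,
\[
h^{-1}\LD_j(hF)=\frac\kappa2\partial_j^2F+2\sum_{\ell\ne j}\frac{\partial_jF-\partial_\ell F}{x_{j\ell}}.
\]
Take $F=v_\varnothing$. The coordinates $\varnothing$ and $\{j\}$ of~\eqref{eq:KZ} read
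\[
\partial_jv_\varnothing=v_{\{j\}},\qquad
\partial_jv_{\{j\}}=\mu v_\varnothing+\frac4\kappa\sum_{\ell\ne j}\frac{v_{\{\ell\}}-v_{\{j\}}}{x_{j\ell}}.
\]
So $h^{-1}\LD_j(hF)=\frac\kappa2\mu F=\frac\lambda\kappa F$, as required.

\medbreak
Third, $\bs v\mapsto\LZ_{\bs v}$ is injective. Indeed, suppose that $v_S\equiv0$ whenever
$|S|=m$. For $|S|=m$ and $j\notin S$, the coordinate $S$ of the $j$-th equation
in~\eqref{eq:KZ} says that $v_{S\cup\{j\}}\equiv0$. By induction, $v_\varnothing\equiv0$ forces
$\bs v\equiv0$.

\medbreak
It remains to see that $\dim\Sol_n^{(\lambda)}\le2^n$. The sum of the
equations~\eqref{eq:BPZ} is elliptic, so each solution $\LZ$ is analytic by (F2). If a
multi-index $\beta$ has $\beta_j\ge2$, differentiating the $j$-th equation expresses
$\partial^\beta\LZ$ through derivatives of lower total order. Thus the $2^n$ numbers
$\partial^\beta\LZ(\bs a)$, $\beta\in\{0,1\}^n$, determine the Taylor series of $\LZ$ at $\bs a$,
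and hence determine $\LZ$. \qed

\medbreak
From now on we fix a base point $\bs a\in\LX_n$, and identify $\Sol_n^{(\lambda)}$ with $V$
through $\LZ_{\bs v}\mapsto\bs v(\bs a)$.

\subsection{The first Ward identity}

The function $h$ and the matrices $A_j$ are translation invariant. So if $\bs v$
solves~\eqref{eq:KZ}, then so does $\LT\bs v$, and $\LT\LZ_{\bs v}=\LZ_{\LT\bs v}$. Taking
$\bs c=(1,\dots,1)$ in~\eqref{eq:direction}, we find that
\begin{equation}\label{eq:T}
\LT\text{ acts on }\Sol_n^{(\lambda)}\cong V\text{ as }L:=L_1+\dots+L_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Proposition~\ref{prop:KZ} gives the dimension $2^n$. If $\lambda\ne0$, then $\kappa L_j$ acts on
the $j$-th factor with the two distinct eigenvalues $\pm\sqrt{2\lambda}$. Thus $\kappa L$ is
diagonalizable over $\C$, with eigenvalues $(n-2r)\sqrt{2\lambda}$ of multiplicities
$\binom nr$. They are all real if $\lambda>0$. If $\lambda<0$, only the one with $r=n/2$ is
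real. By~\eqref{eq:T}, this proves the assertions about $\Sol_n^{(\lambda;\nu)}$.

Now let $\lambda<0$, and suppose that $\LZ_{\bs v}$ has no zero, say $v_\varnothing>0$. Put
$\bs a_k=(k,2k,\dots,nk)$. Along a subsequence, $\bs v(\bs a_k)/\|\bs v(\bs a_k)\|$ tends to a
unit vector $\bs u$. Since $A_j(\bs a_k+\bs y)\to L_j$ locally uniformly in $\bs y\in\R^n$,
solving~\eqref{eq:KZ} along segments gives
\[
\frac{\bs v(\bs a_k+\bs y)}{\|\bs v(\bs a_k)\|}\longrightarrow
\exp\Big(\sum_jy_jL_j\Big)\bs u .
\]
The coordinate $\varnothing$ of the limit is a function $f(\bs y)\ge0$. Write $\mu=-\omega^2$.
Then $L_1^2=-\omega^2I$ and $\exp(\pi L_1/\omega)=-I$, so $f$ changes sign when $y_1$ is shifted
by $\pi/\omega$. Hence $f\equiv0$. But then $u_S=(\prod_{j\in S}\partial_j)f(0)=0$ for every
$S$, a contradiction.
\end{proof}

In the rest of the article, $\lambda=0$. Let $R=L^{\mathsf T}$, and define $\Lambda$ by
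$\Lambda\bs e_S=|S|\bs e_S$. Then $(L,\,nI-2\Lambda,\,R)$ is the standard action of
$\mathfrak{sl}_2$ on $(\R^2)^{\otimes n}$, with $L$ raising the weight. The space
$V_m=\operatorname{span}\{\bs e_S:|S|=m\}$ has weight $n-2m$ and dimension $\binom nm$. By (F3),
the number of irreducible summands of highest weight $p=n-2m\ge0$ is
$\dim V_m-\dim V_{m-1}=\Bal_{n,p}$. With $K_m=V_m\cap\ker L$, it follows that
\begin{equation}\label{eq:K}
\Sol_n^{(0;0)}\cong K:=\ker L=\bigoplus_{0\le m\le n/2}K_m,\qquad \dim K_m=\Bal_{n,n-2m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
By~\eqref{eq:T}, we have $\Sol_n^{\langle q\rangle}\cong\ker L^q$. By (F3), $L$ is nilpotent,
with $\Bal_{n,p}$ Jordan blocks of size $p+1$ for each $p\in\Par_n$. This gives the formula. For
$q=1$ the sum telescopes, and for $q=n+1$ the kernel is all of $V$.
\end{proof}

\subsection{The second Ward identity}

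Let $X=\sum_ja_jL_j$. It commutes with $L$ and maps $V_m$ to $V_{m-1}$. Hence
$XK_m\subseteq K_{m-1}$, where $K_{-1}=\{0\}$.

\begin{lemma}\label{lem:E}
The operator $\kappa\LE$ acts on $\Sol_n^{(0;0)}\cong K$ as the map $E$ given by
\[
E\bs w=\xi_{n-2m}\bs w+\kappa X\bs w,\qquad\bs w\in K_m.
\]
\end{lemma}

\begin{proof}
For $t>0$, the matrix $t^\Lambda$ commutes with each $P_{ij}$ and satisfies
$t^\Lambda L_jt^{-\Lambda}=L_j/t$. So if $\bs v$ solves~\eqref{eq:KZ}, then so does
$t^\Lambda\bs v(t\bs x)$. Differentiating at $t=1$ shows that $(\Lambda+\LE)\bs v$ is a solution,
and its coordinate $\varnothing$ is $\LE v_\varnothing$. Also $\kappa\LE h=n(n-1)h$.
By~\eqref{eq:direction} with $\bs c=\bs x=\bs a$, the operator $\kappa\LE$ therefore acts on
$\Sol_n^{(0)}\cong V$ as
\[
n(n-1)I+\kappa\Lambda+\kappa X+4\sum_{i<j}(P_{ij}-I).
\]
On $V_m$ we have $\sum_{i<j}(P_{ij}-I)=RL-m(n-m+1)I$, because both sides send $\bs e_S$ to
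\[
\sum_{i\in S,\ j\notin S}\bs e_{(S\setminus\{i\})\cup\{j\}}-m(n-m)\bs e_S.
\]
Finally, $RL$ vanishes on $K_m$, and $n(n-1)+\kappa m-4m(n-m+1)=\xi_{n-2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By Lemma~\ref{lem:E}, $E$ is block triangular with respect to~\eqref{eq:K}, with scalar diagonal
blocks $\xi_p$ of sizes $\Bal_{n,p}$. In particular, $\prod_{p\in\Par_n}(E-\xi_pI)=0$. If the
$\xi_p$ are distinct, then $E$ is diagonalizable, and $\xi_p$ has multiplicity $\Bal_{n,p}$.
\end{proof}

\begin{lemma}\label{lem:power}
For $n\ge2$, $\kappa>0$ and $\xi\in\R$, every $\LZ\in\Sol_n^{(0;0;\xi)}$ obeys a power-law bound.
\end{lemma}

\begin{proof}
Write $\LZ=\LZ_{\bs v}$. We have $\LZ(\bs x)=x_{n1}^{\xi/\kappa}\LZ(\bs y)$, where
$y_j=x_{j1}/x_{n1}$. Take $\bs a$ with $a_1=0$ and $a_n=1$, and follow the segment from $\bs a$
to $\bs y$. Along it, each gap $d_{ij}$ between the $i$-th and $j$-th coordinates is monotone and
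at most $1$. By~\eqref{eq:direction}, the matrix of the resulting ODE has norm at most
$n+\frac8\kappa\sum_{i<j}|(\log d_{ij})'|$. Gr\"onwall's inequality gives
$\|\bs v(\bs y)\|\le C\prod_{i<j}(y_j-y_i)^{-8/\kappa}$. Since $h(\bs y)\le1$, we obtain
$|\LZ(\bs x)|\le Cx_{n1}^{\xi/\kappa}\prod_{i<j}(x_{n1}/x_{ji})^{8/\kappa}$.
\end{proof}

\section{The third Ward identity}\label{sec:third}

Throughout this section, $n=2N$. Note that $\Bal_{2N,0}=\Bal_{2N-1,1}=\Cat_N$.

\begin{proposition}\label{prop:Mobius}
For every $\kappa>0$, we have $\dim\Mob_n\ge\Cat_N$. Equality holds for $\kappa\in(0,12)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:Mobius}: lower bound}

We use the commutators
\begin{equation}\label{eq:W}
[\LT,\LW]=2(\LE+n\bb),\qquad[\LE,\LW]=\LW,\qquad[\LD_j,\LW]=4x_j\LD_j+6\LT.
\end{equation}
The first two are immediate. For the third, $\kappa(1+2\bb)=6$ gives
$[\frac\kappa2\partial_j^2,\LW]=4x_j\cdot\frac\kappa2\partial_j^2+6\partial_j$. Next, let
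$\ell\ne j$, $d=x_{\ell j}$ and $Q=2d^{-1}\partial_\ell-2\bb d^{-2}$. The vector field
$\sum_ix_i^2\partial_i$ sends $d$ to $(x_\ell+x_j)d$, so
\[
[Q,\LW]=\frac{4x_\ell\partial_\ell+4\bb}{d}+\frac{2(x_\ell+x_j)}{d}\partial_\ell
-\frac{4\bb(x_\ell+x_j)}{d^2}=4x_jQ+6\partial_\ell .
\]
Summing these identities proves~\eqref{eq:W}.

\medbreak
First, suppose that $\kappa$ is irrational. If $\LZ\in\Sol_n^{(0;0;\xi_0)}$, then
$(\LE+n\bb)\LZ=0$, so~\eqref{eq:W} shows that $\LW\LZ\in\Sol_n^{(0;0;\xi_0+\kappa)}$. But
\[
\xi_0+\kappa-\xi_p=(p+2)\big(\tfrac\kappa2-p\big)\ne0\qquad\text{for all }p\in\Par_n.
\]
By Theorem~\ref{thm:second}, $\LW\LZ=0$. Hence $\Mob_n=\Sol_n^{(0;0;\xi_0)}$, which has
dimension $\Cat_N$.

\medbreak
Next, let $\kappa>0$ be arbitrary. For $\bs u\in V$, let $\LZ_{\kappa,\bs u}=hv_\varnothing$,
where $\bs v$ solves~\eqref{eq:KZ} with $\bs v(\bs a)=\bs u$. For fixed $\bs x$, the vector
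$\bs v(\bs x)$ comes from a linear ODE along a segment, so it is continuous in $(\kappa,\bs u)$.
Since $\partial_jv_\varnothing=v_{\{j\}}$, the value and the gradient of $\LZ_{\kappa,\bs u}$ at
$\bs x$ are continuous as well. The three Ward identities are of first order, with coefficients
continuous in $\kappa$. Thus the set of pairs $(\kappa,\bs u)$ for which
$\LZ_{\kappa,\bs u}\in\Mob_n$ is closed in $(0,\infty)\times V$.

Take irrational $\kappa_k\to\kappa$. For each $k$, choose an orthonormal basis of the
$\Cat_N$-dimensional subspace of $V$ that corresponds to $\Mob_n$ at $\kappa_k$. A subsequence of
these bases converges to an orthonormal family. By closedness, this family gives $\Cat_N$
independent elements of $\Mob_n$ at $\kappa$. \qed

\subsection{Proof of Proposition~\ref{prop:Mobius}: upper bound}

Let $\LZ\in\Mob_n$ and $\varphi_s(z)=z/(1+sz)$. For $s\ge0$ with $1+sx_1>0$, we have
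\[
\LZ(\bs x)=\prod_{j=1}^n(1+sx_j)^{-2\bb}\;\LZ\big(\varphi_s(x_1),\dots,\varphi_s(x_n)\big).
\]
Indeed, this holds at $s=0$, and the $s$-derivative of the right side is a multiple of
$(\LW\LZ)(\varphi_s(\bs x))=0$. Write $\bs x=(\bs x',1/t)$ with $t>0$ small, and take $s>0$. The
identity becomes
\begin{equation}\label{eq:G}
G(\bs x',t):=t^{-2\bb}\LZ(\bs x',1/t)
=(t+s)^{-2\bb}\prod_{j<n}(1+sx_j)^{-2\bb}\;\LZ\Big(\varphi_s(\bs x'),\frac1{t+s}\Big).
\end{equation}
Since $\varphi_s(x_{n-1})<1/s$, the right side is smooth up to $t=0$. Every $\bs x'\in\LX_{n-1}$
is covered by some $s>0$. So $G$ is smooth up to $t=0$, and we may define
\[
\LY(\bs x')=G(\bs x',0)=\lim_{x_n\to\infty}x_n^{2\bb}\LZ(\bs x',x_n),\qquad\bs x'\in\LX_{n-1}.
\]
\begin{itemize}
\item The function $\LZ$ is translation invariant and homogeneous of degree $-n\bb$. So $\LY$ is
translation invariant and homogeneous of degree $-(n-2)\bb$. The number $-(n-2)\kappa\bb$ is the
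level $\xi_1$ for $n-1$ variables.
\item Let $j<n$, and divide $\LD_j\LZ=0$ by $t^{2\bb}$. As $\partial_n=-t^2\partial_t$, the term
$\ell=n$ becomes
\[
-\frac{2t^2}{1-tx_j}\,(2\bb G+t\,\partial_tG)-\frac{2\bb t^2}{(1-tx_j)^2}\,G,
\]
which vanishes at $t=0$. The other terms form the $j$-th BPZ operator in $n-1$ variables, applied
to $G$. Hence $\LY\in\Sol_{n-1}^{(0)}$.
\item Suppose that $\LY=0$. Take $s=1$ and $t=0$ in~\eqref{eq:G}. Since $\varphi_1$ maps
$(-1,\infty)$ increasingly onto $(-\infty,1)$, we see that $\LZ$ vanishes wherever $x_n=1$. By
translation invariance, $\LZ=0$.
\end{itemize}
Thus $\LZ\mapsto\LY$ is a linear injection of $\Mob_n$ into the space
$\Sol_{n-1}^{(0;0;\xi_1)}$. Since $n-1$ is odd, Theorem~\ref{thm:second} applies for all
$\kappa\in(0,12)$, and this space has dimension $\Bal_{2N-1,1}=\Cat_N$. \qed

\subsection{Proof of Corollary~\ref{cor:Catalan} and Theorem~\ref{thm:UST}}

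\begin{proof}[Proof of Corollary~\ref{cor:Catalan}]
By Theorem~\ref{thm:second}, the space $\Sol_n^{(0;0;\xi_0)}$ has dimension $\Cat_N$. By
Proposition~\ref{prop:Mobius}, its subspace $\Mob_n$ has the same dimension, so the two
coincide. The power-law bound is Lemma~\ref{lem:power}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UST}]
The second formula is the case $\kappa=8$ of Proposition~\ref{prop:Mobius}. For the first, we
are free to choose the base point, and we take $a_j=2^j$.

Then $X$ is injective on $K_N$. Indeed, let $\bs w\in K_N$ with $X\bs w=0$. As $\bs w$ is a
highest-weight vector of weight $0$, (F3) gives $R\bs w=0$, so $[X,R]\bs w=0$. The matrix
$[X,R]=\sum_ja_j[L_j,L_j^{\mathsf T}]$ is diagonal, with entries
$\sum_{j\notin S}2^j-\sum_{j\in S}2^j\ne0$. Hence $\bs w=0$. (This commutator is also used
in~\cite[Lemma~2.17]{CHW26}. Choosing the base point removes the rest of that argument.)

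At $\kappa=8$, we have $\xi_p-\xi_0=p(p-2)$. By Lemma~\ref{lem:E}, the map $E-\xi_0I$ preserves
$U=\bigoplus_{m\le N-2}K_m$ and is invertible on it. So its kernel is isomorphic to the kernel
of the map induced on $K/U\cong K_{N-1}\oplus K_N$. That map is
$(\bs w',\bs w)\mapsto(8X\bs w,0)$, and its kernel is $K_{N-1}$. Therefore
\[
\dim\Sol_n^{(0;0;\xi_0)}=\dim K_{N-1}=\binom{2N}{N-1}-\binom{2N}{N-2}=\frac{3N}{N+2}\Cat_N.
\qedhere
\]
\end{proof}

\end{document}
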